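\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Property}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathrm{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Pc}{\mathrm{P}_{\mathrm{c}}^{(n)}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bg}{\bar{\gamma}}

\begin{document}
\title{A Short Proof of the Exponential Strong Converse\\
for Asymmetric Broadcast Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Oohama bounded the probability of correct decoding on a discrete memoryless
asymmetric broadcast channel by $6\e^{-nF}$, where $F$ is an explicit function
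that is positive outside the capacity region. We give a short proof of this
bound, with the same $F$ and without the factor $6$. It consists of the entropy
inequalities of the weak converse, applied after conditioning on correct
decoding, followed by Jensen's inequality. The conditioning step turns out to be
tight, so it also gives a single-letter formula for the optimal exponent.
\end{abstract}

\section{Asymmetric Broadcast Channels}

Fix finite alphabets $\cX,\cY,\cZ$ and two channels $W_1(y|x)$ and $W_2(z|x)$.
A code of length $n$ carries a private message $K$ and a common message $L$,
which are independent and uniform on finite sets $\cK$ and $\cL$. The encoder
is a stochastic matrix $\varphi$, so that $(K,L,X^n,Y^n,Z^n)$ has the law
\[
P(k,l,x^n,y^n,z^n)=\frac{\varphi(x^n|k,l)}{|\cK||\cL|}
\prod_{t=1}^n W_1(y_t|x_t)W_2(z_t|x_t).
\]
Receiver 1 must recover both messages from $Y^n$, and receiver 2 must recover
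$L$ from $Z^n$. With decoders $\psi_1$ and $\psi_2$, the probability of correct
decoding is
\[
\Pc:=P\{\psi_1(Y^n)=(K,L),\ \psi_2(Z^n)=L\}.
\]
This model is the asymmetric broadcast channel (ABC). For $R_1,R_2\ge0$, an
\emph{$(n,R_1,R_2)$ code} is one with $|\cK|\ge\e^{nR_1}$ and
$|\cL|\ge\e^{nR_2}$. Logarithms are natural, and $\bg:=1-\gamma$.

Let $\mathcal P$ consist of the distributions $p=p_{UX}W_1W_2$ of $(U,X,Y,Z)$,
where $U$ ranges over any finite set. Let $\mathcal C$ consist of the pairs
$R_1,R_2\ge0$ that satisfy, for some $p\in\mathcal P$,
\[
R_1\le I_p(X;Y|U),\qquad R_2\le I_p(U;Z),\qquad R_1+R_2\le I_p(X;Y).
\]
Broadcast channels originate with Cover \cite{cover}. For the ABC the basic
result is the following.

\begin{theorem}[K\"orner and Marton \cite{km}]
The capacity region of the ABC is $\mathcal C$.
\end{theorem}

Strong converses were obtained from the blowing-up lemma in \cite{km,ck}. The
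speed at which $\Pc$ decays outside $\mathcal C$ is measured by
\[
G^{(n)}(R_1,R_2):=\inf_{(n,R_1,R_2)\text{ codes}}\frac1n\log\frac1{\Pc},
\qquad G(R_1,R_2):=\lim_{n\to\infty}G^{(n)}(R_1,R_2).
\]
Oohama \cite{oohama} posed the problem of determining $G$ and proved an explicit
lower bound $F$. His proof combines an information spectrum bound with five test
distributions, a Chernoff bound, two recursively defined families of tilted
measures, and H\"older's inequality. Kosut and Kliewer \cite{kk} later obtained
an exponential strong converse for general broadcast channels through edge
removal. Their argument does not yield the function $F$.

Our proof uses the change-of-measure method of Gu and Effros \cite{ge} and of
Tyagi and Watanabe \cite{tw}, in which one conditions on correct decoding; see
also \cite{hws}. In \cite{tw} one then introduces a penalized rate function,
proves that it tensorizes, and removes the penalty by a variational formula. The
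ABC is not treated there, and Tan \cite{tan} observes that for broadcast channels
the method still requires a suitable single-letter bound. The works closest to
ours are those of Takeuchi and Watanabe \cite{takw} and of Watanabe
\cite{w24,w25}. They keep the divergence as a part of the exponent, with weight
one, and obtain tight exponents for single-user channels and for source coding
with side information. We borrow this idea.

For the ABC it leads to a particularly short argument, because conditioning on
correct decoding preserves the independence of the two outputs given the messages
and the codeword. One chain rule for divergence then reduces the problem to the
usual weak converse, and $F$ is recovered by Jensen's inequality. No tensorization
theorem, variational formula, recursion or limit is needed.

\section{Main Results}

\subsection{Oohama's Lower Bound on $G(R_1,R_2)$}

We recall the function $F$ of \cite{oohama}. Let $\mathcal Q$ be the set of all
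distributions $q=q_{UXYZ}$ with $|\cU|\le|\cY|+|\cZ|-1$. No Markov condition is
imposed. For $\mu,\gamma\in[0,1]$ and $\alpha,\beta\ge0$, put
\begin{align*}
\iota_q&:=\gamma\mu\log\frac{W_1(Y|X)}{q_{Y|U}(Y|U)}
 +\gamma\log\frac{q_{Z|U}(Z|U)}{q_Z(Z)}
 +\bg\log\frac{W_1(Y|X)}{q_Y(Y)},\\
\omega_q&:=\log\frac{W_1(Y|X)W_2(Z|X)}{q_{YZ|UX}(Y,Z|U,X)}+\alpha\iota_q,\\
\Omega^{(\mu,\gamma,\alpha,\beta)}&:=\sup_{q\in\mathcal Q}\log\E_q[\exp(\beta\omega_q)],\\
R^{(\mu,\gamma)}&:=(\gamma\mu+\bg)R_1+R_2,\\
F(R_1,R_2)&:=\sup_{\mu,\gamma\in[0,1],\ \alpha,\beta\ge0}\
\frac{\alpha\beta R^{(\mu,\gamma)}-\Omega^{(\mu,\gamma,\alpha,\beta)}}
{1+\beta[2+\alpha(1+\gamma+\gamma\mu)]}.
\end{align*}
Here $\omega_q=-\infty$ where $W_1W_2=0$, and
$\Omega^{(\mu,\gamma,\alpha,\beta)}=+\infty$ is allowed. Put also
$m:=1+\max\{|\cY|,|\cZ|\}$ and
\[
C^{(\mu,\gamma)}:=\sup_{p\in\mathcal P}
\{\gamma\mu I_p(X;Y|U)+\gamma I_p(U;Z)+\bg I_p(X;Y)\}.
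\]
The next property shows that $F$ is positive outside $\mathcal C$. It corresponds
to Properties 3 and 4 of \cite{oohama}, with a constant that depends only on the
alphabet sizes.

\begin{property}\label{pr:pos}
Let $R_1,R_2\ge0$.
\begin{itemize}
\item[a)] If $(R_1,R_2)\notin\mathcal C$, then
$R^{(\mu,\gamma)}>C^{(\mu,\gamma)}$ for some $\mu,\gamma\in[0,1]$.
\item[b)] If $\tau:=R^{(\mu,\gamma)}-C^{(\mu,\gamma)}>0$ for some
$\mu,\gamma\in[0,1]$, then $F(R_1,R_2)\ge\tau^2/(72m+28\tau)$.
\end{itemize}
\end{property}

The two parts are proved in Appendices \ref{ap:a} and \ref{ap:b}. The theorem
that we reprove is \cite[Theorem 3]{oohama}, where the right side carries an
extra factor $6$.

\begin{theorem}\label{th:main}
For all $W_1,W_2$, all $n\ge1$ and all $R_1,R_2\ge0$, every $(n,R_1,R_2)$ code
satisfies
\[
\Pc\le\exp\{-nF(R_1,R_2)\}.
\]
\end{theorem}

Its proof is contained in Section \ref{sec:proofs} and does not use the
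appendices. The theorem gives an outer bound at each block length.

\begin{corollary}\label{co:outer}
Let $\varepsilon\in(0,1)$ and $\delta_n:=\frac1n\log\frac1{1-\varepsilon}$. If an
$(n,R_1,R_2)$ code has $\Pc\ge1-\varepsilon$, then for all $\mu,\gamma\in[0,1]$,
\[
R^{(\mu,\gamma)}\le C^{(\mu,\gamma)}+\sqrt{72m\delta_n}+28\delta_n .
\]
In particular, allowing error probability $\varepsilon$ does not enlarge the
capacity region.
\end{corollary}

\subsection{The Exact Value of $G(R_1,R_2)$}

For a distribution $q=q_{UXYZ}$ with any finite $\cU$, define
\begin{align*}
d(q)&:=\E_q\left[\log\frac{q_{YZ|UX}(Y,Z|U,X)}{W_1(Y|X)W_2(Z|X)}\right],\\
\Delta(q)&:=\max\{0,\ R_2-I_q(U;Z),\
R_1+R_2-I_q(X;Y|U)-I_q(U;Z),\ R_1+R_2-I_q(U,X;Y)\}.
\end{align*}
Thus $d(q)\ge0$ is the divergence of the test channel $q_{YZ|UX}$ from the true
channel, and $\Delta(q)\ge0$ is the amount by which the rates are too large for
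the test channel. Our proof of Theorem \ref{th:main} passes through the sum of
these two quantities, which is in fact the optimal exponent.

\begin{theorem}\label{th:exact}
For all $W_1,W_2$ and all $R_1,R_2\ge0$,
\[
G(R_1,R_2)=\min_{q:\ |\cU|\le|\cY|+|\cZ|+2}\{d(q)+\Delta(q)\}.
\]
\end{theorem}

This is the analogue for the ABC of the formula of Dueck and K\"orner \cite{dk},
and to our knowledge it is new. It is proved in Appendix \ref{ap:c} and is not
needed for Theorem \ref{th:main}.

\section{Proofs of the Main Results}\label{sec:proofs}

We begin with the only step that involves the code. The auxiliary variable and
the telescoping sum in it are those of the standard weak converse
\cite{ck,egk}.

\begin{proposition}\label{pro:code}
If an $(n,R_1,R_2)$ code has $\Pc=\e^{-ng}>0$, then $d(q)+\Delta(q)\le g$ for
some $q$ with finite $\cU$.
\end{proposition}

\begin{IEEEproof}
Since $\Delta(q)$ is nondecreasing in the rates, we may assume that
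$|\cK|=\e^{nR_1}$ and $|\cL|=\e^{nR_2}$. Let $\tilde P$ be $P$ conditioned on
correct decoding, so that $D(\tilde P\|P)=ng$. All entropies below are computed
under $\tilde P$. Write $S:=(K,L,X^n)$. Under $\tilde P$:
\begin{itemize}
\item[(i)] $(K,L)$ is a function of $Y^n$, and $L$ is a function of $Z^n$;
\item[(ii)] $Y^n$ and $Z^n$ are independent given $S$.
\end{itemize}
Fact (ii) holds because, given $S$, we are conditioning a product measure on the
product set $\psi_1^{-1}(K,L)\times\psi_2^{-1}(L)$.

Let $U_t:=(L,Y^{t-1},Z_{t+1}^n)$, let $T$ be uniform on $\{1,\dots,n\}$ and
independent of everything else, and let $q$ be the law of
$(U,X,Y,Z):=((T,U_T),X_T,Y_T,Z_T)$. By the chain rule, and by (ii) in the second
line,
\begin{align}
H(Z^n|S,Y^n)&=\textstyle\sum_t H(Z_t|S,Y^n,Z_{t+1}^n)\le nH(Z|U,X,Y),\label{eq:z}\\
H(Y^n|S)&=\textstyle\sum_t H(Y_t|S,Y^{t-1},Z^n)\le nH(Y|U,X).\label{eq:y}
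\end{align}
Expand $D(\tilde P\|P)$ into the divergences of the messages, the encoder and the
channel, and drop the nonnegative encoder term. This gives
\begin{align*}
ng&\ge n(R_1+R_2)-H(K,L)-H(Y^n,Z^n|S)-n\E_q[\log (W_1(Y|X)W_2(Z|X))]\\
&=n(R_1+R_2)-H(K,L)-H(Y^n,Z^n|S)+nH(Y,Z|U,X)+nd(q).
\end{align*}
By \eqref{eq:z}, it follows that $g\ge d(q)+R_1+R_2-J$, where
\[
nJ:=H(K,L)+H(Y^n|S)-nH(Y|U,X).
\]
We need $R_1+R_2-J\ge\Delta(q)$, that is,
\begin{equation}\label{eq:four}
J\le\min\{R_1+R_2,\ R_1+I(U;Z),\ I(X;Y|U)+I(U;Z),\ I(U,X;Y)\}.
\end{equation}

By \eqref{eq:y}, $nJ\le H(K,L)\le nR_1+H(L)$. The first two bounds in
\eqref{eq:four} follow, since $H(L)\le nR_2$ and, by (i),
\[
H(L)=I(L;Z^n)=\textstyle\sum_t I(L;Z_t|Z_{t+1}^n)\le\sum_t I(U_t;Z_t)\le nI(U;Z).
\]

Next, (i) gives $H(K,L)+H(Y^n|S)\le H(K,L)+H(Y^n|K,L)=H(Y^n)$, so that
\[
nJ\le H(Y^n)-nH(Y|U,X).
\]
The last bound in \eqref{eq:four} now follows from $H(Y^n)\le nH(Y)$. For the
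third, put $h_t:=H(L,Y^t,Z_{t+1}^n)$. Then
$h_t-h_{t-1}=H(Y_t|U_t)-H(Z_t|U_t)$, while $h_n=H(Y^n)$ and $h_0=H(Z^n)$ by (i).
Summing over $t$ and using $H(Z^n)\le nH(Z)$, we get
\[
H(Y^n)=H(Z^n)+nH(Y|U)-nH(Z|U)\le nH(Y|U)+nI(U;Z).
\]
This gives the third bound.
\end{IEEEproof}

To meet the cardinality constraint in $\mathcal Q$ we use the usual support
lemma, in the following elementary form.

\begin{lemma}\label{lm:support}
Let $w$ be a distribution on a finite set, and let $f_0,\dots,f_k$ be real
functions on its support. Some distribution $w'$ on at most $k+1$ points of that
support satisfies $\E_{w'}f_0\ge\E_wf_0$ and $\E_{w'}f_i=\E_wf_i$ for
$1\le i\le k$.
\end{lemma}

\begin{IEEEproof}
The distributions satisfying the equalities form a nonempty polytope, cut out of
the nonnegative orthant by $k+1$ linear equations. The linear function
$\E_{w'}f_0$ is maximized at a vertex, and a vertex has at most $k+1$ nonzero
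coordinates.
\end{IEEEproof}

\begin{proposition}\label{pro:jensen}
Every $q$ with finite $\cU$ satisfies $F(R_1,R_2)\le d(q)+\Delta(q)$.
\end{proposition}

\begin{IEEEproof}
We may assume that $g:=d(q)+\Delta(q)$ is finite. Fix $\mu,\gamma,\alpha,\beta$.
Let $d_1:=\E_q[\log(q_{Y|UX}/W_1)]$. By the chain rule, $0\le d_1\le d(q)$.
Directly from the definition of $\iota_q$,
\[
\E_q[\iota_q]=\gamma\mu I_q(X;Y|U)+\gamma I_q(U;Z)+\bg I_q(U,X;Y)
-(\gamma\mu+\bg)d_1.
\]
Average the last three entries in the definition of $\Delta(q)$ with the weights
$\gamma(1-\mu)$, $\gamma\mu$ and $\bg$, which sum to one. The result is
\[
\Delta(q)\ge R^{(\mu,\gamma)}-\gamma\mu I_q(X;Y|U)-\gamma I_q(U;Z)-\bg I_q(U,X;Y).
\]
Hence $\E_q[\iota_q]\ge R^{(\mu,\gamma)}-g$, and so
\[
\E_q[\omega_q]=\alpha\E_q[\iota_q]-d(q)\ge\alpha R^{(\mu,\gamma)}-(1+\alpha)g .
\]
Keep $q_{XYZ|U}$ fixed and apply Lemma \ref{lm:support} to $w=q_U$, with
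$f_0(u)=\E_q[\omega_q|U=u]$ and with the $|\cY|+|\cZ|-2$ constraints that preserve
$q_Y$ and $q_Z$. We obtain $q'\in\mathcal Q$ with $\omega_{q'}=\omega_q$ on its
support and $\E_{q'}[\omega_{q'}]\ge\E_q[\omega_q]$. By Jensen's inequality,
\[
\Omega^{(\mu,\gamma,\alpha,\beta)}\ge\beta\E_{q'}[\omega_{q'}]
\ge\alpha\beta R^{(\mu,\gamma)}-\beta(1+\alpha)g .
\]
So the numerator in the definition of $F$ is at most $\beta(1+\alpha)g$. The
denominator exceeds $\beta(1+\alpha)$ and $g\ge0$, so the quotient is at most $g$.
\end{IEEEproof}

\emph{Proof of Theorem \ref{th:main}:} If $\Pc=0$, there is nothing to prove.
Otherwise the distribution $q$ of Proposition \ref{pro:code} satisfies
$F(R_1,R_2)\le d(q)+\Delta(q)\le-\frac1n\log\Pc$ by Proposition
\ref{pro:jensen}. \hfill\IEEEQED

\emph{Proof of Corollary \ref{co:outer}:} Suppose that
$\tau=R^{(\mu,\gamma)}-C^{(\mu,\gamma)}>0$. Theorem \ref{th:main} and Property
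\ref{pr:pos} b) give $\tau^2\le\delta_n(72m+28\tau)$, and therefore
$\tau\le\sqrt{72m\delta_n}+28\delta_n$. The last assertion follows from Property
\ref{pr:pos} a) on letting $n\to\infty$. \hfill\IEEEQED

\appendices

\section{Proof of Property \ref{pr:pos} Part a)}\label{ap:a}

This is the usual separation argument. Let $\mathcal B\subset\mathbb R^3$ be the
set of points lying coordinatewise below $(I_p(X;Y|U),I_p(U;Z),I_p(X;Y))$ for some
$p\in\mathcal P$. It is convex: adjoining a time-sharing variable to $U$ averages
the first coordinate and gives at least the average in the other two. It is also
closed. Indeed, Lemma \ref{lm:support}, with $p_X$, $H(Y|U)$ and $H(Z|U)$
preserved, lets us take $|\cU|\le|\cX|+2$, and then compactness applies.

If $(R_1,R_2)\notin\mathcal C$, then $(R_1,R_2,R_1+R_2)\notin\mathcal B$. As
$\mathcal B$ is closed downward, there are $a,b,c\ge0$, not all zero, with
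\[
aR_1+bR_2+c(R_1+R_2)>\sup_{p\in\mathcal P}
\{aI_p(X;Y|U)+bI_p(U;Z)+cI_p(X;Y)\}.
\]
If $a\le b$, scale so that $b+c=1$, put $\gamma=b$, and choose $\mu\in[0,1]$ with
$a=\gamma\mu$. The display is then the assertion. If $a>b$, the left side is at
most $(a+c)(R_1+R_2)$, while taking $U$ constant shows that the right side is at
least $(a+c)\max_{p_X}I(X;Y)$. The assertion then holds with $\gamma=0$.
\hfill\IEEEQED

\section{Proof of Property \ref{pr:pos} Part b)}\label{ap:b}

The application of H\"older's inequality below merges two such applications in
the appendix of \cite{oohama}. Put
\[
\alpha:=\frac{\tau}{12m+3\tau}\le\frac13,\qquad
\beta:=\frac1{1+2\alpha},\qquad
\lambda:=\frac{\alpha}{1-\alpha\gamma}\le\frac{3\alpha}2\le\frac12 .
\]
For $q\in\mathcal Q$ let $p:=q_{UX}W_1W_2\in\mathcal P$. Only points where both
$p$ and $q$ are positive contribute to $\E_q[\exp(\beta\omega_q)]$, and we restrict
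$\E_q$ to these points. There,
\[
\exp(\beta\omega_q)=
\Bigl(\frac pq\,\e^{\lambda\iota_p}\Bigr)^{\alpha\beta/\lambda}
\Bigl(\frac pq\,\frac{q_{Z|U}}{p_{Z|U}}\Bigr)^{\alpha\beta\gamma}
\Bigl(\frac{p_{Y|U}}{q_{Y|U}}\Bigr)^{\alpha\beta\gamma\mu}
\Bigl(\frac{p_Z}{q_Z}\Bigr)^{\alpha\beta\gamma}
\Bigl(\frac{p_Y}{q_Y}\Bigr)^{\alpha\beta\bg}.
\]
The exponents sum to $\beta[1+\alpha(1+\gamma\mu)]\le1$, and each of the last four
bases has $q$-mean at most one. By H\"older's inequality,
\begin{equation}\label{eq:holder}
\log\E_q[\exp(\beta\omega_q)]\le\frac{\alpha\beta}{\lambda}
\log\E_p[\e^{\lambda\iota_p}].
\end{equation}

Let $j$ be any of the three logarithms in the definition of $\iota_p$. Then
$\E_p[\e^{-j}]\le1$. Also $\E_p[\e^{j}]\le m-1$, since the numerator inside $j$ is
at most one. Hence $\E_p[\e^{|j|}]\le m$. The three coefficients in $\iota_p$ sum
to at most $2$, so convexity gives $\E_p[\e^{|\iota_p|/2}]\le m$. Because
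$2\lambda\le1$, the exponential series gives
$\e^{\lambda\iota_p}\le1+\lambda\iota_p+4\lambda^2\e^{|\iota_p|/2}$. Therefore
\[
\log\E_p[\e^{\lambda\iota_p}]\le\lambda\E_p[\iota_p]+4m\lambda^2
\le\lambda(C^{(\mu,\gamma)}+6m\alpha).
\]
With \eqref{eq:holder}, this shows that
$\Omega^{(\mu,\gamma,\alpha,\beta)}\le\alpha\beta(C^{(\mu,\gamma)}+6m\alpha)$.
Since $6m\alpha\le\tau/2$, we conclude that
\[
F(R_1,R_2)\ge\frac{\alpha\beta\tau/2}{1+\beta(2+3\alpha)}
=\frac{\alpha\tau}{2(3+5\alpha)}=\frac{\tau^2}{72m+28\tau}.
\]
\hfill\IEEEQED

\section{Proof of Theorem \ref{th:exact}}\label{ap:c}

\emph{Lower bound.} Take $q$ from Proposition \ref{pro:code} and keep $q_{XYZ|U}$
fixed. The quantities $q_Y$, $q_Z$, $H(Y|U)$, $H(Z|U)$, $H(Y|U,X)$ and $d(q)$ are
linear in $q_U$, and the first five determine $\Delta(q)$. Lemma
\ref{lm:support}, with $k=|\cY|+|\cZ|+1$, therefore reduces $|\cU|$ to
$|\cY|+|\cZ|+2$ without changing $\Delta(q)$ or increasing $d(q)$. So $G^{(n)}$
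is at least the stated minimum for every $n$. The minimum is attained, since
$d+\Delta$ is continuous on the compact set of those $q$ that vanish wherever
$W_1W_2$ does, and is infinite elsewhere.

\emph{Upper bound.} As in \cite{dk}, we use a good code for the test channel and
pad it with messages that are never decoded. Fix $q$ with $d(q)<\infty$, and fix
$\theta\in(0,1)$. Regard $V:=q_{YZ|UX}$ as a broadcast channel with input $(U,X)$.
Let $M:=R_1+R_2-\Delta(q)\ge0$, which is the right side of \eqref{eq:four}
evaluated at $q$. Put
\[
r_2:=\min\{M,I_q(U;Z)\},\qquad r_1:=M-r_2,\qquad s:=\max\{0,r_2-R_2\}.
\]
The four upper bounds on $M$ give
\begin{gather}
r_1\le I_q(X;Y|U),\qquad r_2\le I_q(U;Z),\qquad r_1+r_2\le I_q(U,X;Y),
\label{eq:rates}\\
r_1+s\le R_1,\qquad 0\le r_2-s\le R_2.\label{eq:fit}
\end{gather}

We use the superposition coding theorem \cite{km}, \cite[Secs.~5.3 and 8.1]{egk},
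in its random coding form. Let $a$ and $b$ be independent uniform messages with at
most $\e^{n\theta r_1}$ and $\e^{n\theta r_2}$ values. Draw the words $u^n(b)$
independently from $q_U^n$, and then the words $x^n(a,b)$ independently from
$q_{X|U}^n(\cdot|u^n(b))$. Send $(u^n(b),x^n(a,b))$ over $V$. Under
\eqref{eq:rates}, joint typicality decoding recovers $(a,b)$ from $Y^n$ and $b$
from $Z^n$ with probability tending to one, on average over the codebook. (If
$r_i=0$, that message has a single value and causes no error.)

Call this success event $A$. Let $P_V$ be the joint law of the codebook, the
messages and the outputs. Let $P_W$ be the same law when $x^n(a,b)$ is sent over
$W_1W_2$ instead. The transmitted pair is i.i.d.\ with law $q_{UX}$, so data
processing gives
\[
nd(q)=D(P_V\|P_W)\ge P_V(A)\log\frac1{P_W(A)}-\log2 .
\]
Since $P_V(A)\to1$, some codebook succeeds on the true channel with probability at
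least $\e^{-nd(q)-o(n)}$.

Now take $b=(b',l)$, where $a$, $b'$ and $l$ have $\lfloor\e^{n\theta r_1}\rfloor$,
$\lfloor\e^{n\theta s}\rfloor$ and $\lfloor\e^{n\theta(r_2-s)}\rfloor$ values.
Regard $(a,b')$ as the private message and $l$ as the common one. There are at
least $\e^{n\theta M}/8$ message pairs. By \eqref{eq:fit}, we can enlarge the two
message sets to sizes $\lceil\e^{nR_1}\rceil$ and $\lceil\e^{nR_2}\rceil$, encoding
the new pairs arbitrarily. The resulting $(n,R_1,R_2)$ code has
\[
\Pc\ge\tfrac1{32}\,\e^{-n(R_1+R_2-\theta M)}\,\e^{-nd(q)-o(n)} .
\]
Letting $n\to\infty$ and then $\theta\to1$ gives
$\limsup_nG^{(n)}(R_1,R_2)\le d(q)+\Delta(q)$. Together with the lower bound, this
shows that the limit $G(R_1,R_2)$ exists and has the stated value.
\hfill\IEEEQED

\begin{thebibliography}{99}
\bibitem{cover} T. M. Cover, ``Broadcast channels,''
\emph{IEEE Trans. Inf. Theory}, vol.~18, no.~1, pp.~2--14, 1972.
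\bibitem{km} J. K\"orner and K. Marton, ``General broadcast channels with degraded
message sets,'' \emph{IEEE Trans. Inf. Theory}, vol.~23, no.~1, pp.~60--64, 1977.
\bibitem{ck} I. Csisz\'ar and J. K\"orner, \emph{Information Theory: Coding
Theorems for Discrete Memoryless Systems}, 2nd ed. Cambridge Univ. Press, 2011.
\bibitem{oohama} Y. Oohama, ``New strong converse for asymmetric broadcast
channels,'' arXiv:1604.02901, 2016.
\bibitem{kk} O. Kosut and J. Kliewer, ``Strong converses are just edge removal
properties,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~6, 2019.
\bibitem{ge} W. Gu and M. Effros, ``A strong converse for a collection of network
source coding problems,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2009.
\bibitem{tw} H. Tyagi and S. Watanabe, ``Strong converse using change of measure
arguments,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~2, 2020;
arXiv:1805.04625.
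\bibitem{hws} M. Hamad, M. Wigger, and M. Sarkiss, ``Strong converses using typical
changes of measures and asymptotic Markov chains,'' arXiv:2301.06289, 2023.
\bibitem{tan} V. Y. F. Tan, ``Second-order asymptotics for the scalar Gaussian
broadcast channel,'' arXiv:2611.01583, 2026.
\bibitem{takw} D. Takeuchi and S. Watanabe, ``Tight exponential strong converse for
source coding problem with encoded side information,'' arXiv:2209.10275, 2022.
\bibitem{w24} S. Watanabe, ``Exponential strong converse in multi-user problems,''
in \emph{Proc. Int. Zurich Seminar Inf. Commun.}, 2024.
\bibitem{w25} S. Watanabe, ``Tight exponential strong converses for lossy source
coding with side-information and distributed function computation,''
arXiv:2504.16380, 2025.
\bibitem{dk} G. Dueck and J. K\"orner, ``Reliability function of a discrete
memoryless channel at rates above capacity,'' \emph{IEEE Trans. Inf. Theory},
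vol.~25, no.~1, pp.~82--85, 1979.
\bibitem{egk} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}.
Cambridge Univ. Press, 2011.
\end{thebibliography}

\end{document}
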